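\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\BL}[1]{\lVert #1\rVert_{BL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M_+(S)}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\oL}{\overline\Lambda}
\newcommand{\ovp}{\overline\varphi}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the large-population limit for a Markovian model
of group-structured populations}
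\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Puhalskii and Simon states that a two-level population
with births, deaths, migrations, fissions and extinctions is approximated,
when its groups are numerous and large, by the solution of a quasilinear
evolution equation. We give a short proof which rests on first moment bounds,
one martingale estimate and the Arzel\`a--Ascoli theorem. The original
statement needs corrections, as we show by examples. Under its hypotheses,
the convergence holds if and only if a negligible fraction of the groups lose
their last member. The assertions about densities require further
conditions, which we supply.
\end{abstract}

\section{Introduction}

In many species, individuals are born and die within groups, while the groups
themselves split and perish. Selection then acts at two levels. A trait such
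as cooperation may lose ground inside every group and still spread, because
the groups in which it is common do better. To tell which effect prevails one
needs a model that follows both levels in time.

Simon \cite{Sim10} proposed such a model in the form of a Markov chain, along
with a heuristically derived PDE. Its consequences for group selection were
explored in Simon, Fletcher and Doebeli \cite{SFD13} and in Simon and Pilosov
\cite{SP16}. Luo \cite{Luo14} studied a related model, built of nested Moran
processes, in which the number and the sizes of the groups are fixed. Its
scaling limits were obtained by Luo and Mattingly \cite{LM17}. The passage
from Simon's chain to the PDE is the subject of Theorem 2.1 of Puhalskii and
Simon \cite{PS17}, and we know of no other proof of it.

The argument in \cite{PS17} follows the compactness and uniqueness scheme
that is familiar for one-level populations, see Fournier and M\'el\'eard
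\cite{FM04} and Bansaye and M\'el\'eard \cite{BM15}. It introduces seven
families of martingales indexed by group composition and computes their
covariations. It then bounds the number of groups from below, estimates the
sum of the squared occupation numbers, and proves three $C$--tightness
lemmas, the last by means of the criterion of Jakubowski \cite{Jak86}.

We keep compactness and uniqueness, but need none of those steps. There are
three simplifications. First, a group that loses its last member is kept on
record at the origin, and a migration is treated as a single event. All
individual--level events are then covered by one Taylor expansion, and the
term that calls for the estimate on squares does not arise. Second, only one
martingale is needed for each test function, and it is bounded by counting
events, which takes first moments only. Third, we never consider laws on a
path space. Should convergence fail, we pick one offending sample path from
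each model and apply the Arzel\`a--Ascoli theorem to those paths. The rest of
the proof is deterministic: uniqueness comes from testing two solutions along
the characteristics of one of them, and regularity is read off a formula for
the density.

The third device is modelled on the cluster point arguments that Bramson
\cite{Bra98} used for queueing networks. Test functions carried along
characteristics are taken from \cite{LM17} and \cite{PS17}. Gronwall
estimates in the bounded Lipschitz metric are standard for structured
populations, see Gwiazda, Lorenz and Marciniak-Czochra \cite{GLM10} and
Ca\~nizo, Carrillo and Cuadrado \cite{CCC13}. Apart from textbook facts, the
proof uses no outside result.

Theorem 2.1 of \cite{PS17} cannot be proved word for word, because three of
its assertions fail under its hypotheses. The convergence fails when many
groups lose their last member (Example \ref{ex:origin}). We give a condition
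that is necessary and sufficient for it, so that the convergence is proved in
every case in which it is true. Absolute continuity of the limit and
Lipschitz continuity of its density fail for some fission kernels (Example
\ref{ex:kernel}). We prove both under added conditions on the kernel, which
are sufficient and are not claimed to be necessary. In addition, the bound on
the individual rates printed in \cite{PS17} makes the transport term of the
limit equation vanish. We work with a weaker bound that retains this term.
The theorem has a few further conditions, which hold automatically under the
printed bound and cannot be deleted under the weaker one (Examples
\ref{ex:nonunique} and \ref{ex:transport}). The companion Theorem 2.2 of
\cite{PS17}, which concerns a different scaling, is not considered.

\section{The Markovian model and the limit theorem}

Individuals are of $\ell$ types. A group with $i_k$ members of type $k$,
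$k=1,\ldots,\ell$, is called an $i$--group, where
$i=(i_1,\ldots,i_\ell)\in\Z_+^\ell\setminus\{0\}$. Let $X_t(i)$ count the
$i$--groups at time $t$, and let $X_t^\ast=\sum_iX_t(i)$, which is finite at
$t=0$. The process $X_t$ is the Markov chain in which each $i$--group
\begin{itemize}
\item gains a type $k$ member by birth at rate $i_k\beta^k(i)$ and loses one
by death at rate $i_k\delta^k(i)$;
\item at rate $i_k\mu^k(i)$ sends a type $k$ member to a group chosen
uniformly among all $X_t^\ast$ groups;
\item at rate $\phi(i)$ fissions into at most $b$ nonempty groups whose
compositions add up to $i$, according to a law that depends only on $i$, the
mean number of $i'$--groups produced being $\eta(i,i')$;
\item goes extinct at rate $\epsilon(i)X_t^\ast$.
\end{itemize}
Births, deaths and migrations are the individual--level events, and fissions
and extinctions are the group--level events. A group whose last member dies
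or leaves ceases to exist, and we say that it has been \emph{emptied}. A
migration between two distinct groups of the same composition is carried out
in the verbal description in \cite{PS17} and is cancelled in the balance
equations there. Either convention may be used below.

Let $S=\R_+^\ell$, $\abs u=\sum_k\abs{u_k}$ and $\ip f\nu=\int_Sf\,d\nu$. We
write $\Delta_u$ for the unit mass at $u$ and $\Leb$ for Lebesgue measure.
For a function $f$ on $S$, let $\norm f=\sup\abs f$ and
$\BL f=\norm f+\Lip f$. The class $\mathbb C^1$ consists of the functions
with a continuously differentiable extension to a neighbourhood of $S$. Those
of compact support in $S$ form $\mathbb C^1_c$, and those with
$\BL f<\infty$ form $\mathbb C^1_b$. The space $\M$ of finite Borel measures
carries the weak topology, which is metrised by
\[
d(\nu,\nu')=\sup\{\ip f{\nu-\nu'}:\ \BL f\le1\}\,,
\]
see Bogachev \cite[Theorem 8.3.2]{Bog07}.

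Now let the rates and the initial state depend on parameters
$n,m\to\infty$, with $b$ fixed. These parameters are shown as superscripts
only when that is helpful. Let
\[
\Lambda^{n,m}_t=\frac1m\sum_iX_t(i)\Delta_{i/n}\,,\qquad
V^{n,m}_t=\frac1m\,\#\{\text{groups emptied in }[0,t]\}\,,
\]
and $\varphi f(i)=\phi(i)\sum_{i'}\eta(i,i')f(i'/n)$. We make three standing
assumptions. The first is that, for some $C$ and all $n,m,i,k$,
\begin{equation}\label{eq:bound}
\frac{i_k}n\bigl(\beta^k(i)+\delta^k(i)+\mu^k(i)\bigr)\le C\,,\qquad
\phi(i)\le C\,,\qquad m\epsilon(i)\le C\,.
\end{equation}
The second is that the rates converge. Let
$\hat\beta^k,\hat\delta^k,\hat\mu^k\in\mathbb C^1$ be such that
$u_k\hat\beta^k$, $u_k\hat\delta^k$ and $u_k\hat\mu^k$ have bounded first
derivatives, let $\hat\phi$ and $\hat\epsilon$ be continuous, and let
$\hat\varphi(u,du')$ be a finite kernel on $S$. Write
$\hat\varphi f(u)=\int f(u')\hat\varphi(u,du')$. For every continuous $f$ of
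compact support, we require that $\hat\varphi f$ be continuous and that,
uniformly over bounded sets of points $u=i/n$,
\begin{multline}\label{eq:rates}
\sum_{k=1}^\ell u_k\bigl(\abs{\beta^k(i)-\hat\beta^k(u)}
+\abs{\delta^k(i)-\hat\delta^k(u)}+\abs{\mu^k(i)-\hat\mu^k(u)}\bigr)\\
+\abs{\phi(i)-\hat\phi(u)}+\abs{m\epsilon(i)-\hat\epsilon(u)}
+\abs{\varphi f(i)-\hat\varphi f(u)}\to0\,.
\end{multline}
The third is that, in probability, for some nonzero $\hat\lambda_0\in\M$,
\begin{equation}\label{eq:init}
\Lambda^{n,m}_0\to\hat\lambda_0\,,\qquad
\ip{\abs u}{\Lambda^{n,m}_0}\to\ip{\abs u}{\hat\lambda_0}<\infty\,.
\end{equation}

Define vector fields $v$ and $g$, and the immigration rate $c(\nu)$, by
\[
v_k(u)=u_k\bigl(\hat\beta^k(u)-\hat\delta^k(u)-\hat\mu^k(u)\bigr)\,,\quad
g_k(u)=u_k\hat\mu^k(u)\,,\quad c(\nu)=\frac{\ip g\nu}{\nu(S)}\,,
\]
with $c(0)=0$, and let
\[
L(\nu)f=(v+c(\nu))\cdot\nabla f+\hat\varphi f
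-\bigl(\hat\phi+\nu(S)\hat\epsilon\bigr)f\,,\qquad
G_f(\nu)=\ip{L(\nu)f}\nu\,.
\]
By a \emph{solution} we mean a continuous path $(\lambda_t,\,t\ge0)$ in $\M$
such that
\begin{equation}\label{eq:limit}
\lambda_0=\hat\lambda_0\,,\qquad
\frac d{dt}\ip f{\lambda_t}=G_f(\lambda_t)\quad
\text{for all }f\in\mathbb C^1_c\,.
\end{equation}
This is the limit equation of \cite{PS17}.

\begin{theorem}\label{the:main}
\begin{enumerate}
\item Suppose that either $g=0$ or, for some $C'$,
\begin{equation}\label{eq:lip}
\hat\phi\text{ and }\hat\epsilon\text{ are Lipschitz and }
\BL{\hat\varphi f}\le C'\BL f\text{ for }f\in\mathbb C^1_b\,.
\end{equation}
Then there is at most one solution. Suppose also that
\begin{equation}\label{eq:noloss}
V^{n,m}_t\to0\text{ in probability for every }t\,,
\end{equation}
which is the case whenever
\begin{equation}\label{eq:origin}
\hat\lambda_0(\{0\})=0\quad\text{and}\quad
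\hat\varphi(u,\{0\})=0\text{ for }u\ne0\,.
\end{equation}
Then a solution $\hat\lambda$ exists, $\hat\lambda_t(S)>0$ for all $t$, and
$\Lambda^{n,m}\to\hat\lambda$ in probability, locally uniformly in $t$ and
hence in the Skorohod space $\mathbb D(\R_+,\M)$. Conversely,
\eqref{eq:noloss} is necessary for convergence in probability to a solution.

If $\hat\lambda_0$ is absolutely continuous and
\begin{equation}\label{eq:nonsing}
\hat\varphi(u,\Gamma)=0\text{ for almost all }u
\text{ whenever }\Leb(\Gamma)=0\,,
\end{equation}
then every $\hat\lambda_t$ is absolutely continuous.

\item Whenever $\Lambda^{n,m}\to\hat\lambda$ as in part 1, we have, in
probability and locally uniformly in $t$,
\[
\ip u{\Lambda^{n,m}_t}\to\ip u{\hat\lambda_t}\,,\qquad
\ip{\abs u}{\Lambda^{n,m}_t}\to\ip{\abs u}{\hat\lambda_t}\,.
\]

\item Let $\hat\lambda$ be a solution, let
$\hat\lambda_0(du)=\hat x_0(u)\,du$ and let
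$\hat\varphi(u,du')=\ovp(u,u')\,du'$. Put $c_t=c(\hat\lambda_t)$ and
$\ovp^\ast x(u)=\int_Sx(u')\ovp(u',u)\,du'$. Then $\hat\lambda_t$ has a
density $\hat x_t$ and, in the sense of distributions in the interior of
$\R_+\times S$,
\begin{equation}\label{eq:pde}
\partial_t\hat x_t+\dv\bigl((v+c_t)\hat x_t\bigr)
=\ovp^\ast\hat x_t
-\Bigl(\hat\phi+\hat\epsilon\int_S\hat x_t(u')\,du'\Bigr)\hat x_t\,.
\end{equation}
Suppose in addition that $\hat x_0$, $\hat\phi$ and $\hat\epsilon$ are
bounded and Lipschitz, and that
\begin{enumerate}
\item for some $C'$ and all bounded Borel $x$, the function $\ovp^\ast x$ has
a version with $\BL{\ovp^\ast x}\le C'\norm x$;
\item $\dv v$ is Lipschitz;
\item for each $k$, the $k$th entry $c^k_t$ of $c_t$ either vanishes for all
$t$ or is positive for all $t$, and in the latter case $\hat x_0(u)=0$ when
$u_k=0$.
\end{enumerate}
Then $\hat x_t(u)$ has a version that is bounded and Lipschitz on
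$[0,T]\times S$ for every $T$, and \eqref{eq:pde} holds for almost all $t$
and $u$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The hypotheses of \cite[Theorem 2.1]{PS17} imply
\eqref{eq:bound}--\eqref{eq:init}. We do not need the lower bound on
$m\epsilon$, the condition on $\sum_iX_0(i)^2$, or the extra hypothesis of
part 2 there. The first bound in \eqref{eq:bound} is printed in \cite{PS17}
without the factor $1/n$, which by \eqref{eq:rates} forces $v=g=0$. So, under
the printed hypotheses, \eqref{eq:lip} is not required, (b) and (c) hold
trivially, and the only additions are \eqref{eq:noloss}, \eqref{eq:nonsing}
and (a). The form \eqref{eq:bound} is presumably the intended one. For it,
too, the convergence is proved in every case in which it holds with a unique
solution, because the alternative ``$g=0$ or \eqref{eq:lip}'' is used only
to obtain uniqueness.
\end{remark}

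\begin{remark}
Part 3 of \cite[Theorem 2.1]{PS17} assumes that $\hat\phi$ and
$\hat\epsilon$ are Lipschitz and that
$\int_S(\ovp(u,u')+\abs{D_u\ovp(u,u')})\,du'$ is essentially bounded, where
$D_u$ is the Sobolev derivative. Its hypotheses therefore imply
\eqref{eq:lip}, \eqref{eq:origin} and \eqref{eq:nonsing}. Condition (a)
follows from the same bound with the two arguments of $\ovp$ interchanged. In
(c), $c^k_t$ vanishes if $\hat\mu^k=0$ and is positive if $\hat\mu^k>0$
almost everywhere. The uniform binary fission of \cite[Remark 2.2]{PS17}, for
which $\hat\phi(u)=u_1\cdots u_\ell e^{-\abs u}$ and
$\ovp(u,u')=2e^{-\abs u}\one_{[0,u]}(u')$, meets all the requirements that
Theorem \ref{the:main} places on fission.
\end{remark}

\section{Proof of Theorem \ref{the:main}}

We first show that the sample paths nearly satisfy \eqref{eq:limit}, then
pass to the limit along selected paths, and finally study the equation.
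Throughout, $T$ is an arbitrary time horizon. The letter $K$ stands for
constants that may depend on $T$ and on the test function or the solutions at
hand, but not on $n$ and $m$. Let
\[
R_t=\Lambda_t(S)\,,\qquad \oL_t=\Lambda_t+V_t\Delta_0\,.
\]
Replacing the initial population by the empty one on an event of vanishing
probability does not affect convergence in probability. By \eqref{eq:init},
we may therefore assume that $\ip{1+\abs u}{\Lambda_0}\le K$ surely.

\begin{lemma}\label{le:coef}
The functions $\abs{v_k}$, $g_k$, $\hat\phi$ and $\hat\epsilon$ take values
in $[0,C]$, and $\abs{v_k(u)}\le Ku_k$. The measure $\hat\varphi(u,\cdot)$
has mass at most $bC$ and is carried by $\{u':\abs{u'}\le\abs u\}$. If $f$ is
bounded and continuous, so is $\hat\varphi f$. For $f\in\mathbb C^1_b$, the
functional $G_f$ is continuous on $\M$ and, with $K$ independent of $f$,
\begin{equation}\label{eq:G}
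\abs{G_f(\nu)}\le K\BL f\,\nu(S)(1+\nu(S))\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $i/n\to u$ in \eqref{eq:rates}, and use \eqref{eq:bound} and the fact
that a fission yields at most $b$ groups, none larger than the parent. This
gives the bounds by $C$ and $bC$ and the claim about the support. The latter
lets us replace $f$ by a function of compact support when $u$ ranges over a
bounded set, so $\hat\varphi f$ is continuous. The function $v_k$ is
Lipschitz and vanishes when $u_k=0$, so $\abs{v_k(u)}\le Ku_k$. As the
entries of $c(\nu)$ lie in $[0,C]$, \eqref{eq:G} follows. Continuity of $G_f$
is clear at $\nu\ne0$ and follows from \eqref{eq:G} at $\nu=0$.
\end{proof}

For $N\in\Z_+$, let $h_N(u)=(\abs u-N)^+$.

\begin{lemma}\label{le:moments}
The expected numbers of group--level and of individual--level events in
$[0,T]$ are at most $Km$ and $Knm$, respectively. Furthermore,
\begin{equation}\label{eq:moments}
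\bE\sup_{t\le T}\ip{1+\abs u}{\oL_t}\le K\,,\qquad
\lim_{N\to\infty}\limsup_{n,m\to\infty}
\bE\sup_{t\le T}\ip{h_N}{\Lambda_t}=0\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $mH_t$ be the number of initial groups plus the number of groups produced
by fissions in $[0,t]$, so that $\oL_t(S)\le H_t$. The process $H$ jumps by
at most $b/m$ at a rate of at most $CmH_t$. By stopping and Gronwall's
inequality, $\bE H_T\le e^{bCT}\bE H_0\le K$. In particular, the chain does
not explode, its jump rate being bounded in terms of the number of groups.
Each group--level event uses up a group, and each group initiates
individual--level events at a rate of at most $\ell Cn$. This proves the
first claim.

Since $h_N(u)+h_N(u')\le h_N(u+u')$, fissions do not increase
$\ip{h_N}{\Lambda_t}$, and neither do deaths or extinctions. An increase is
at most $1/(nm)$ and requires that a group with $\abs u\ge N$ receive a
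newborn or a migrant. Destinations being uniform, each group receives
migrants at a rate of at most $\ell Cn$, and the same bound holds for
newborns. Hence
\[
\bE\sup_{t\le T}\ip{h_N}{\Lambda_t}\le\bE\ip{h_N}{\Lambda_0}
+2\ell C\int_0^T\bE\Lambda_t(\abs u\ge N)\,dt\,.
\]
Taking $N=0$ completes the proof of the first bound in \eqref{eq:moments}. By
that bound, the last term is at most $K/N$ for $N\ge1$. Finally,
$h_N=\abs u-\abs u\wedge N$, so \eqref{eq:init} and bounded convergence give
$\bE\ip{h_N}{\Lambda_0}\to\ip{h_N}{\hat\lambda_0}$, which tends to zero as
$N\to\infty$.
\end{proof}

For $f\in\mathbb C^1_c$, we define the error
\begin{equation}\label{eq:error}
\mathcal E_t(f)=\ip f{\oL_t}-\ip f{\Lambda_0}-\int_0^tG_f(\Lambda_s)\,ds\,.
\end{equation}

\begin{lemma}\label{le:error}
For $f\in\mathbb C^1_c$, $\sup_{t\le T}\abs{\mathcal E_t(f)}\to0$ in
probability.
\end{lemma}
\begin{proof}
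A type $k$ birth at $u=i/n$, a type $k$ death at $u$, and a type $k$
migration from $u$ to $u'$ change $nm\ip f{\oL_t}$ by
\[
\partial_kf(u)\,,\qquad-\partial_kf(u)\,,\qquad
\partial_kf(u')-\partial_kf(u)\,,
\]
respectively, up to an error $\omega_n\to0$ that depends only on the modulus
of continuity of $\nabla f$. This includes the events that empty a group,
since $\oL$ retains that group at the origin. It also includes the cancelled
migrations, since $u'=u$ for them. Multiply the jumps by their rates, regard
the rates as functions of $u=i/n$, and let $0/0=0$. We find that, up to
$K\omega_nR_t$, the drift of $\ip f{\oL_t}$ equals
\begin{multline*}
\sum_{k=1}^\ell\Bigl(
\ip{u_k(\beta^k-\delta^k-\mu^k)\partial_kf}{\Lambda_t}
+\ip{u_k\mu^k}{\Lambda_t}\frac{\ip{\partial_kf}{\Lambda_t}}{R_t}\Bigr)\\
+\ip{\varphi f-(\phi+R_t\,m\epsilon)f}{\Lambda_t}\,.
\end{multline*}
Let $e(u)$ denote the lefthand side of \eqref{eq:rates}, so that $e\le K$.
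Since $\abs{\ip{\partial_kf}{\Lambda_t}}\le KR_t$, the last display differs
from $G_f(\Lambda_t)$ by at most
\[
K(1+R_t)\ip e{\Lambda_t}\le K(1+R_t)
\Bigl(R_t\sup_{\abs u\le N}e(u)+\frac{\ip{\abs u}{\Lambda_t}}N\Bigr)\,.
\]
Let $n,m\to\infty$ and then $N\to\infty$. By \eqref{eq:rates} and
\eqref{eq:moments}, the difference between the drift and $G_f(\Lambda_t)$
tends to zero in probability, uniformly on $[0,T]$.

It remains to bound the local martingale $M_t$ obtained by subtracting the
integrated drift from $\ip f{\oL_t}-\ip f{\Lambda_0}$. Its jumps are at most
$K/m$ in size at group--level events and $K/(nm)$ at individual--level
events. By Doob's inequality and Lemma \ref{le:moments},
\[
\bE\sup_{t\le T}M_t^2\le4\,\bE\sum_{t\le T}(M_t-M_{t-})^2
\le K\Bigl(\frac m{m^2}+\frac{nm}{(nm)^2}\Bigr)\to0\,.\qedhere
\]
\end{proof}

Let $n_j,m_j\to\infty$, and let $(\Lambda^j,V^j)$ be a single sample path of
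the $(n_j,m_j)$--model. We call this deterministic sequence \emph{regular} if
$\Lambda^j_0\to\hat\lambda_0$ and, for all $T$ and all $f\in\mathbb C^1_c$,
\begin{equation}\label{eq:regular}
\sup_j\sup_{t\le T}\ip{1+\abs u}{\oL^j_t}<\infty\,,\qquad
\sup_{t\le T}\abs{\mathcal E^j_t(f)}\to0\,.
\end{equation}
We fix a sequence $f_1,f_2,\ldots$ that is dense in $\mathbb C^1_c$ for the
norm $\BL\cdot$. It exists because $f\mapsto(f,\nabla f)$ embeds
$\mathbb C^1_c$ in the separable space of continuous functions vanishing at
infinity.

\begin{lemma}\label{le:select}
Let $A_j$ be an event in the $(n_j,m_j)$--model, with $\bP(A_j)\ge p>0$ for
all $j$. Then one can choose a sample path from $A_j$, for each large $j$, so
as to obtain a regular sequence. If \eqref{eq:noloss} holds, one can also
arrange that $V^j_t\to0$ for all $t$.
\end{lemma}
\begin{proof}
By \eqref{eq:moments} and Markov's inequality, there are constants $K_T$,
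$T\in\N$, such that in each model the event that
$\sup_{t\le T}\ip{1+\abs u}{\oL_t}>K_T$ for some $T\in\N$ has probability
less than $p/2$. By \eqref{eq:init} and Lemma \ref{le:error}, the random
variable
\[
\xi_j=d(\Lambda_0,\hat\lambda_0)+\sum_{q,T\in\N}2^{-q-T}
\bigl(1\wedge\sup_{t\le T}\abs{\mathcal E_t(f_q)}\bigr)
\]
of the $(n_j,m_j)$--model tends to zero in probability. If \eqref{eq:noloss}
holds, we add $\sum_{T\in\N}2^{-T}(1\wedge V_T)$ to $\xi_j$. There exist
$\gamma_j\to0$ with $\bP(\xi_j>\gamma_j)\to0$. For large $j$, the event $A_j$
thus contains an outcome for which $\xi_j\le\gamma_j$ and all the bounds
$K_T$ hold. These outcomes satisfy \eqref{eq:regular} for the $f_q$. By
\eqref{eq:G}, the linear functionals $f\mapsto\mathcal E^j_t(f)$, $t\le T$,
are uniformly bounded for $\BL\cdot$, so \eqref{eq:regular} holds for all
$f\in\mathbb C^1_c$.
\end{proof}

Fix a nonincreasing smooth function $\chi$ that equals $1$ on
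$(-\infty,1/2]$ and $0$ on $[1,\infty)$, and let $\chi_a(u)=\chi(\abs u/a)$
for $a>0$ and $u\in S$.

\begin{lemma}\label{le:cluster}
Every regular sequence has a subsequence along which $\oL^j$ converges
locally uniformly to a continuous path $\lambda$. If $V^j_t\to0$ for all $t$
along the subsequence, then $\Lambda^j\to\lambda$ locally uniformly and
$\lambda$ is a solution. This is always the case under \eqref{eq:origin}.
\end{lemma}
\begin{proof}
By \eqref{eq:G}, \eqref{eq:error} and \eqref{eq:regular}, the functions
$t\mapsto\ip{f_q}{\oL^j_t}-\mathcal E^j_t(f_q)$ are bounded and Lipschitz on
$[0,T]$, uniformly in $j$. By the Arzel\`a--Ascoli theorem and a diagonal
argument, along a subsequence each $\ip{f_q}{\oL^j_t}$ converges locally
uniformly to a continuous function. For $t\le T$, the measures $\oL^j_t$ lie
in a set $\{\nu:\ip{1+\abs u}\nu\le K\}$, which is compact by Prohorov's
theorem. On this set the map $\nu\mapsto(\ip{f_q}\nu)_{q\in\N}$ is continuous
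and injective, so its inverse is uniformly continuous. The first claim
follows. Since $V^j$ is nondecreasing and $G_f$ is continuous, the second
follows on letting $j\to\infty$ in \eqref{eq:error}.

Assume \eqref{eq:origin}. The function $\chi_a$ is nonnegative and
$c(\nu)\cdot\nabla\chi_a\le0$, so
\[
G_{\chi_a}(\Lambda^j_s)\le
\ip{\abs{v\cdot\nabla\chi_a}+\hat\varphi\chi_a}{\oL^j_s}\,.
\]
Substituting in \eqref{eq:error} and letting $j\to\infty$, we obtain
\[
\ip{\chi_a}{\lambda_t}\le\ip{\chi_a}{\hat\lambda_0}
+\int_0^t\ip{\abs{v\cdot\nabla\chi_a}+\hat\varphi\chi_a}{\lambda_s}\,ds\,.
\]
Because $\abs{v(u)}\le K\abs u$, we have
$\abs{v\cdot\nabla\chi_a}\le K\one_{\{0<\abs u\le a\}}$ with $K$ independent
of $a$. Letting $a\to0$ and using \eqref{eq:origin} yields
\[
\lambda_t(\{0\})\le\int_0^t\ip{\hat\varphi(\cdot,\{0\})}{\lambda_s}\,ds
\le bC\int_0^t\lambda_s(\{0\})\,ds\,.
\]
By Gronwall's inequality, $\lambda_t(\{0\})=0$. As $\{0\}$ is closed,
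$\limsup_jV^j_t=\limsup_j\oL^j_t(\{0\})\le\lambda_t(\{0\})=0$.
\end{proof}

We turn to the limit equation. Let $u^+$ denote the coordinatewise positive
part of $u\in\R^\ell$. Mollifying $f(u^+)$ shows that a bounded continuous
function $f$ on $S$ is a pointwise limit of $\mathbb C^1_b$--functions whose
norms $\norm\cdot$ and $\BL\cdot$ do not exceed those of $f$.

Let $\lambda$ be a solution, and put
\[
r_t=\lambda_t(S)\,,\qquad c_t=c(\lambda_t)\,,\qquad
\kappa_t=\hat\phi+r_t\hat\epsilon\,.
\]
Applying the integrated form of \eqref{eq:limit} to $f\chi_a$ and letting
$a\to\infty$ extends \eqref{eq:limit} to $f\in\mathbb C^1_b$. For $f=1$ it
gives $\dot r_t\ge-C(1+r_t)r_t$. Hence $r_t>0$, and $c_t$ is continuous. If
$f_s\in\mathbb C^1_b$ and $f_s(u)$ is bounded, with bounded continuous first
derivatives in $(s,u)$, then both partial derivatives of
$(\tau,s)\mapsto\ip{f_\tau}{\lambda_s}$ exist and are continuous. Therefore
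\begin{equation}\label{eq:chain}
\frac d{ds}\ip{f_s}{\lambda_s}
=\ip{\partial_sf_s+L(\lambda_s)f_s}{\lambda_s}\,.
\end{equation}

For $s\le t$, let $\psi_{s,t}(u)$ be the value at time $t$ of the solution of
$\dot y=v(y)+c_t$ with $y(s)=u\in S$. Since $v_k$ is $y_k$ times a continuous
function and $c^k_t\ge0$, this solution stays in $S$. Its speed is bounded,
so it exists for all $t\ge s$. By the theorem on differentiable dependence on
initial conditions, see Hartman \cite[Chapter V, Section 3]{Har64},
$\psi_{s,t}(u)$ is injective in $u$ and continuously differentiable in
$(s,t,u)$, the matrix $D\psi_{s,t}$ is bounded for $s\le t\le T$, and
\begin{equation}\label{eq:flow}
\partial_s\psi_{s,t}=-D\psi_{s,t}\,(v+c_s)\,,\qquad
\det D\psi_{s,t}=\exp\int_s^t(\dv v)\circ\psi_{s,\tau}\,d\tau\,.
\end{equation}

\begin{lemma}\label{le:unique}
If $g=0$ or \eqref{eq:lip} holds, then there is at most one solution.
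\end{lemma}
\begin{proof}
Let $\lambda'$ be another solution, with $r'_t$ and $c'_t$ defined
accordingly. Given $t\le T$ and $f\in\mathbb C^1_b$, let
$f_s=f\circ\psi_{s,t}$, so that $\partial_sf_s=-(v+c_s)\cdot\nabla f_s$.
Apply \eqref{eq:chain} to both solutions with this one test function, and
subtract:
\begin{multline}\label{eq:diff}
\ip f{\lambda_t-\lambda'_t}=\int_0^t\Bigl(
\ip{\hat\varphi f_s-\kappa_sf_s}{\lambda_s-\lambda'_s}\\
+(r'_s-r_s)\ip{\hat\epsilon f_s}{\lambda'_s}
+(c_s-c'_s)\cdot\ip{\nabla f_s}{\lambda'_s}\Bigr)\,ds\,.
\end{multline}
Under \eqref{eq:lip}, take $\BL f\le1$ and
$\rho_s=d(\lambda_s,\lambda'_s)$. Then $\BL{f_s}\le K$ and
$\BL{\hat\varphi f_s-\kappa_sf_s}\le K$. Also, $\abs{r_s-r'_s}\le\rho_s$ and
$\abs{c_s-c'_s}\le K\rho_s$, because $g$ is bounded and Lipschitz and the
masses are bounded away from zero on $[0,T]$. If instead $g=0$, then the last
term of \eqref{eq:diff} vanishes, and we take $\norm f\le1$ and let $\rho_s$
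be the total variation norm of $\lambda_s-\lambda'_s$.

In both cases the integrand is at most $K\rho_s$, with $K$ independent of
$f$. In both cases $\rho_t$ is the supremum of the lefthand side over the
admissible $f$, so it is bounded and lower semicontinuous on $[0,T]$. Thus
$\rho_t\le K\int_0^t\rho_s\,ds$, and $\rho_t=0$ by Gronwall's inequality.
\end{proof}

We can now prove the convergence. Assume \eqref{eq:origin}. If
\eqref{eq:noloss} failed, then for some $t$ and $\gamma>0$ the events
$\{V_t>\gamma\}$ would have probabilities bounded away from zero along a
sequence $(n_j,m_j)$. Lemma \ref{le:select} would give a regular sequence
with $V^j_t>\gamma$, contrary to Lemma \ref{le:cluster}. So \eqref{eq:origin}
implies \eqref{eq:noloss}.

Assume \eqref{eq:noloss} and that there is at most one solution. Lemmas
\ref{le:select} and \ref{le:cluster}, with $A_j$ the sure event, produce a
solution $\hat\lambda$. Suppose that the events
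$\{\sup_{t\le T}d(\Lambda_t,\hat\lambda_t)>\gamma\}$ have probabilities
bounded away from zero along a sequence $(n_j,m_j)$. By the same two lemmas,
sample paths chosen from these events converge locally uniformly, along a
subsequence, to a solution. That solution is $\hat\lambda$, which is a
contradiction. Hence $\sup_{t\le T}d(\Lambda_t,\hat\lambda_t)\to0$ in
probability.

Conversely, let $\Lambda^{n,m}$ converge in probability in
$\mathbb D(\R_+,\M)$ to a solution. The limit being continuous, the
convergence is locally uniform. With $f=\chi_1$, we have by \eqref{eq:error},
Lemma \ref{le:error} and \eqref{eq:limit} that, in probability,
\[
V_t=\mathcal E_t(f)-\ip f{\Lambda_t}+\ip f{\Lambda_0}
+\int_0^tG_f(\Lambda_s)\,ds\to0\,.
\]

The assertions about densities come from the following representation. We
return to an arbitrary solution $\lambda$, and let
\[
W_{s,t}f=(f\circ\psi_{s,t})
\exp\Bigl(-\int_s^t\kappa_\tau\circ\psi_{s,\tau}\,d\tau\Bigr)\,.
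\]

\begin{lemma}\label{le:duhamel}
For bounded Borel $f$,
\begin{equation}\label{eq:duhamel}
\ip f{\lambda_t}=\ip{W_{0,t}f}{\hat\lambda_0}
+\int_0^t\ip{\hat\varphi W_{s,t}f}{\lambda_s}\,ds\,.
\end{equation}
\end{lemma}
\begin{proof}
Each side is the integral of $f$ against a finite measure, so we may assume
that $f\in\mathbb C^1_b$. Let $\tilde\phi,\tilde\epsilon\in\mathbb C^1_b$,
and define $f_s$ in the same way as $W_{s,t}f$, with
$\tilde\kappa_\tau=\tilde\phi+r_\tau\tilde\epsilon$ in place of
$\kappa_\tau$. Then
$\partial_sf_s+(v+c_s)\cdot\nabla f_s=\tilde\kappa_sf_s$ and, by
\eqref{eq:chain},
\[
\ip f{\lambda_t}=\ip{f_0}{\hat\lambda_0}
+\int_0^t\ip{\hat\varphi f_s+(\tilde\kappa_s-\kappa_s)f_s}{\lambda_s}\,ds\,.
\]
Now let $\tilde\phi\to\hat\phi$ and $\tilde\epsilon\to\hat\epsilon$ pointwise
and boundedly.
\end{proof}

For a Borel set $\Gamma$ and $s\le t\le T$, let
$\Gamma_s=\psi_{s,t}^{-1}(\Gamma)$. By \eqref{eq:duhamel} and
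\eqref{eq:flow}, with $J=e^{T\norm{\dv v}}$,
\begin{equation}\label{eq:sets}
\lambda_t(\Gamma)\le\hat\lambda_0(\Gamma_0)
+\int_0^t\ip{\hat\varphi(\cdot,\Gamma_s)}{\lambda_s}\,ds\,,\qquad
\Leb(\Gamma_s)\le J\Leb(\Gamma)\,.
\end{equation}
Let $\hat\lambda_0$ be absolutely continuous and let \eqref{eq:nonsing} hold.
Denote by $\sigma_t$ the supremum over $s\le t$ of the mass of the singular
part of $\lambda_s$. If $\Leb(\Gamma)=0$, then $\hat\lambda_0(\Gamma_0)=0$,
while $\hat\varphi(\cdot,\Gamma_s)$ is at most $bC$ and vanishes almost
everywhere. So \eqref{eq:sets} gives $\sigma_t\le bC\int_0^t\sigma_s\,ds$,
and $\sigma_t=0$. This completes the proof of part 1.

For part 2, note that $0\le u_k-u_k\wedge N\le h_N(u)$, so that
\[
\abs{\ip{u_k}{\Lambda_t-\hat\lambda_t}}\le(N+1)\,d(\Lambda_t,\hat\lambda_t)
+\ip{h_N}{\Lambda_t}+\ip{h_N}{\hat\lambda_t}\,.
\]
By Fatou's lemma,
$\ip{h_N}{\hat\lambda_t}\le\liminf_{n,m}\bE\ip{h_N}{\Lambda_t}$. Take the
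supremum over $t\le T$, let $n,m\to\infty$ and then $N\to\infty$, and use
\eqref{eq:moments}. This gives the first convergence of part 2. The second
follows by summing over $k$.

It remains to prove part 3. We use the notation above with
$\lambda=\hat\lambda$. Since \eqref{eq:nonsing} holds, the densities
$\hat x_t$ exist, and \eqref{eq:limit} implies \eqref{eq:pde} in the sense of
distributions. Assume the additional hypotheses. Once $\hat x$ is shown to be
Lipschitz, its distributional derivatives are its derivatives almost
everywhere, and the last assertion follows.

We first bound $\hat x_t$. For $t\le T$, let
$B_t=J\norm{\hat x_0}e^{C'Jt}$, and this time let
$\sigma_t=\sup_{s\le t}\int_S(\hat x_s-B_s)^+\,du$. By (a),
\[
\int_S\hat\varphi(u,\Gamma_s)\,du=\int_{\Gamma_s}\ovp^\ast1\,du
\le C'J\Leb(\Gamma)\,.
\]
Writing $\hat x_s\le B_s+(\hat x_s-B_s)^+$ in \eqref{eq:sets}, we obtain
\[
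\hat\lambda_t(\Gamma)\le
\Bigl(J\norm{\hat x_0}+C'J\int_0^tB_s\,ds\Bigr)\Leb(\Gamma)
+bC\int_0^t\sigma_s\,ds\,.
\]
The factor in parentheses equals $B_t$. The choice
$\Gamma=\{\hat x_t>B_t\}$ gives $\sigma_t\le bC\int_0^t\sigma_s\,ds$, so
$\hat x_t\le B_t$ almost everywhere. By (a) again, $\ovp^\ast\hat x_s$ has a
version $q_s$ with $\BL{q_s}\le K$ for $s\le T$. Being the limit of its local
averages, $q_s(u)$ is measurable in $(s,u)$.

Given $(t,u)\in[0,T]\times S$, let $y(s)$, $0\le s\le t$, be the solution in
$\R^\ell$ of $\dot y=v(y^+)+c_s$ with $y(t)=u$. Then $u\in\psi_{s,t}(S)$ if
and only if $y(s)\in S$, in which case $u=\psi_{s,t}(y(s))$. Changing
variables in \eqref{eq:duhamel} by means of \eqref{eq:flow} shows that a
version of the density is
\begin{equation}\label{eq:density}
\hat x_t(u)=E(0)\,(\one_S\hat x_0)(y(0))
+\int_0^tE(s)\,q_s(y(s)^+)\one_S(y(s))\,ds\,,
\end{equation}
where $E(s)=\exp\bigl(-\int_s^t(\dv v+\kappa_\tau)(y(\tau)^+)\,d\tau\bigr)$.

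Let $y'$ and $E'$ correspond to a second point $(t',u')$, with
$t\le t'\le T$. The velocity field is bounded and Lipschitz, so
$\abs{y(s)-y'(s)}\le a$ on $[0,t]$, where $a=K(t'-t+\abs{u-u'})$ and
$K\ge1$. By (b), $\abs{E(s)-E'(s)}\le Ka$. The integral over $[t,t']$
contributes at most $Ka$. Thus only the indicators in \eqref{eq:density} need
attention.

Let $I$ be the set of those $k$ for which $c^k_s$ is positive. If
$k\notin I$, then $\abs{\dot y_k}\le Ky_k^+$, so $y_k$ and $y'_k$ remain
nonnegative. Since $\hat x_0$ vanishes on the faces $\{u_k=0\}$, $k\in I$, we
have $(\one_S\hat x_0)(y(0))=\hat x_0(y(0)^+)$, and likewise for $y'$. These
two values differ by at most $Ka$. Next, $\one_S(y(s))\ne\one_S(y'(s))$ only
if $\abs{y_k(s)}\le a$ for some $k\in I$. For such $k$, let
$c_\ast=\min_{s\le T}c^k_s>0$. If $a$ is smaller than a constant independent
of the two points, then $\dot y_k\ge c_\ast-Ka\ge c_\ast/2$ whenever
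$\abs{y_k}\le a$. So $y_k$ crosses $[-a,a]$ at most once and spends at most
$4a/c_\ast$ units of time there. It follows that
$\abs{\hat x_t(u)-\hat x_{t'}(u')}\le Ka$ for small $a$, and hence for all
$a$, because \eqref{eq:density} is bounded. This proves part 3 and the
theorem.\qed

\appendix
\section{Appendix}

The examples below show that the conditions added to
\cite[Theorem 2.1]{PS17} cannot be deleted. In all of them $\ell=1$. Unless
stated otherwise, $\epsilon(i)=1/m$ and the other rates are zero. The first
two examples satisfy the hypotheses of \cite{PS17} exactly as printed.

\begin{example}\label{ex:origin}
Let $\delta(1)=1$ and $\delta(i)=0$ for $i\ne1$, and start with $m$ groups of
one individual each. Then $\hat\lambda_0=\Delta_0$, $\hat\epsilon=1$, and the
other limit coefficients vanish. The unique solution is
$\hat\lambda_t=\Delta_0/(1+t)$. However, each group disappears at a rate of
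at least one, so $\bE\Lambda^{n,m}_t(S)\le e^{-t}<1/(1+t)$ for $t>0$. By
Fatou's lemma, $\Lambda^{n,m}_t$ does not converge in probability to
$\hat\lambda_t$.
\end{example}

\begin{example}\label{ex:kernel}
Let $\hat\phi\ge0$ be Lipschitz and positive exactly on $(5,6)$, and let
$\phi(i)=\hat\phi(i/n)$. An $i$--group fissions into groups of sizes
$\lfloor n\xi\rfloor$ and $i-\lfloor n\xi\rfloor$, where $\xi$ has a law $Q$
on $[1,2]$. Thus $\hat\varphi f(u)=\hat\phi(u)\,\bE(f(\xi)+f(u-\xi))$. Let
$\hat x_0$ be a Lipschitz probability density supported by $[5,6]$, and start
with $m$ groups whose sizes are the integer parts of $n$ times independent
samples from $\hat x_0$. Condition \eqref{eq:origin} holds and $g=0$, so the
limit $\hat\lambda$ exists. By \eqref{eq:duhamel}, the restriction of
$\hat\lambda_t$ to $[0,3)$ is $w_tQ$, where, for $t>0$,
\[
w_t=\int_0^t\exp\Bigl(-\int_s^tr_\tau\,d\tau\Bigr)
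\ip{\hat\phi}{\hat\lambda_s}\,ds>0\,.
\]
If $Q=\Delta_1$, then $\hat\lambda_t$ has an atom, although $\hat\lambda_0$
is absolutely continuous. If $Q$ has the density
$h(u)=(8/\pi)\sqrt{(u-1)^+(2-u)^+}$, then
$\ovp(u,u')=\hat\phi(u)(h(u')+h(u-u'))$. Since $h$ is absolutely continuous,
all the hypotheses of part 3 of \cite[Theorem 2.1]{PS17} hold. Yet
$\hat x_t=w_th$ on $[0,3)$, which is not Lipschitz.
\end{example}

The other two examples concern the weaker bound \eqref{eq:bound}. They are
stated in terms of the limit coefficients, and are realised by taking
$\beta(i)=\hat\beta(i/n)$, $\delta(i)=\hat\delta(i/n)$,
$\mu(i)=\hat\mu(i/n)$ and $\epsilon(i)=\hat\epsilon(i/n)/m$.

\begin{example}\label{ex:nonunique}
When $g\ne0$, continuity of $\hat\epsilon$ does not ensure uniqueness. Choose
smooth nonnegative $\hat\beta=\hat\mu$ and $\hat\delta$ of compact support
such that $v=-1/2$ on $[1,6]$, $g=1$ on $[1,3]$ and $g=0$ on $[4,6]$. Let
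$\hat\epsilon=1$ on $[0,5]$ and $\hat\lambda_0=(\Delta_2+\Delta_5)/2$. As
long as $0\le z_t<1$, the measures
\[
\lambda_t=w_t\Delta_{2+z_t}+w_t\,\frac{1-p_t}{p_t}\,\Delta_{5+z_t}
\]
have $c(\lambda_t)=p_t$ and $\lambda_t(S)=w_t/p_t$. They satisfy
\eqref{eq:limit} provided that $z_0=0$, $w_0=p_0=1/2$ and
\[
\dot z=p-\frac12\,,\qquad \dot w=-\frac{w^2}p\,,\qquad
\dot p=w(1-p)\bigl(\hat\epsilon(5+z)-1\bigr)\,.
\]
One solution has $z=0$ and $p=1/2$. For another, take $z_t=t^3$ and
$p_t=1/2+3t^2$ on $[0,1/3]$, and let $w_t>0$ solve the middle equation.
Define $\hat\epsilon(5+t^3)=1+6t/(w_t(1-p_t))$ for $t\le1/3$, and keep
$\hat\epsilon$ constant further to the right. Then $\hat\epsilon$ is
continuous, bounded and at least one, and all three equations hold on
$[0,1/3]$. This solution extends to all times by Peano's theorem, applied to
the positions and masses of the two atoms.
\end{example}

\begin{example}\label{ex:transport}
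Let $\hat x_0(u)=e^{-u}$ and $\hat\epsilon=1$. First let
$\hat\beta=\hat\mu\ge0$ be smooth, nonzero and of compact support, so that
$v=0$ and $c_0>0$. By \eqref{eq:duhamel},
$\hat x_t(u)=(1+t)^{-1}e^{z_t-u}\one_{\{u\ge z_t\}}$, where
$z_t=\int_0^tc_s\,ds>0$ for $t>0$. This density has a jump, so (c) cannot be
deleted.

Next let $\hat\mu=0$, and let $v=u\hat\beta\ge0$ be of class
$\mathbb C^1_c$, with $v(u)=((u-1)^+)^{3/2}$ on $[0,2]$. Then
$\hat x_t(\psi_{0,t}(u))=e^{-u}/\bigl((1+t)D\psi_{0,t}(u)\bigr)$. By
\eqref{eq:flow}, $D\psi_{0,t}(1)=1$, whereas
$D\psi_{0,t}(u)\ge\exp(t\sqrt{u-1})$ for $u$ slightly greater than $1$. Since
$\psi_{0,t}$ is Lipschitz, $\hat x_t$ is not Lipschitz for $t>0$, so (b)
cannot be deleted.
\end{example}

\end{document}
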